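\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{results}{Main Results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\rt}{\varsigma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Cascade Diffusions from Arbitrary Initial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberts and Rifkind turned the multiplicative cascade into a measure-valued Markov process by letting its weights evolve in time. Their construction needs a moment assumption, a regular initial measure and a subcritical time horizon. We remove all three. For every initial measure and every weight process, the lower limit of the finite level cascades is almost surely a measure at all times simultaneously. The resulting process is a strong Markov supermartingale, and for continuous weights it is discontinuous exactly where its expected mass fails to be right-continuous. The lower limit is needed. For Gaussian weights the true limit exists at all subcritical times if the initial measure has a density in $L\log L$, and under any weaker order of integrability it can fail on a dense set of times in an interval. We also find the sharp H\"older exponent $\min(\beta,1/2)$ for densities in $L\log^\beta L$, and show that the process started from the uniform measure keeps the exponent $1/2$ through its extinction.
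\end{abstract}

\section{Introduction}

A multiplicative cascade perturbs a measure by independent random factors at every scale. Let $\mt$ be the binary tree with root $\rt$, and let $\partial\mt$ be its set of rays $\xi=(\xi_0,\xi_1,\dots)$. For a finite measure $\Gamma$ on $\partial \mt$, write $\Gamma(v)$ for the mass of the rays through $v$. Given i.i.d.\ positive weights $W(v)$ of mean one, the level $n$ cascade is
\[
d\Gamma^{(n)}_W(\xi)=W(\xi_1)\cdots W(\xi_n)\,d\Gamma(\xi).
\]
These measures form a martingale in $n$, so they converge almost surely, but mass can be lost in the limit. For the uniform measure $\theta(v)=2^{-|v|}$, Kahane and Peyri\`ere \cite{KP76} showed that the limit has mean $\theta$ if $\E[W\log W]<\log2$, and is zero otherwise.

Alberts and Rifkind \cite{AR14} replaced each weight by a positive, mean one process $W_t$ whose logarithm has independent increments. We call this a \emph{weight process} (Definition \ref{def:weights}). The basic example is the \emph{Gaussian} weight $W_t=e^{B_t-t/2}$, with $B$ a Brownian motion. Put $\Gamma^{(n)}_t=\Gamma^{(n)}_{W_t}$ and
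\[
H(t)=\E[W_t\log W_t],\qquad \lambda_\Gamma(h)=\limsup_{n\to\infty}\frac1n\log\sum_{|v|=n}\Gamma(v)^h .
\]
Their main theorem assumes the condition of Fan \cite{F02} at a terminal time $T$:
\begin{equation}\label{eq:AR}
\E[W_T^{1+\delta}]<\infty\ \text{ for some }\delta>0,\qquad H(T)+\lambda_\Gamma'(1+)<0 .
\end{equation}
It states that $\Gamma^{(n)}_t$ converges for all $t\le T$ at once, that the limit is a Markov process and a martingale, and that it is continuous when the weights are. For Gaussian weights its H\"older exponent in the Wasserstein distance is $1/2$.

The purpose of this paper is to determine what becomes of these five statements when \eqref{eq:AR} is dropped and time runs over all of $[0,\infty)$. The first one is false as it stands, even for measures absolutely continuous with respect to $\theta$. It becomes true in complete generality if the cascade is defined by a lower limit:
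\begin{equation}\label{eq:def}
\cC(\Gamma;W)(v):=\liminf_{n\to\infty}\Gamma_W^{(n)}(v),\qquad \Gamma_t:=\cC(\Gamma;W_t).
\end{equation}
At any fixed time this is almost surely the usual cascade. Let $m(t)=\E[\Gamma_t(\rt)]$.

\begin{results}
Let $\Gamma$ be any finite measure and $W$ any weight process. Then
\begin{itemize}
\item almost surely, $\Gamma_t$ is a finite measure for every $t\ge0$;
\item for every finite stopping time $\sigma$, almost surely $\Gamma_t=\cC(\Gamma_\sigma;W_t/W_\sigma)$ for all $t\ge\sigma$;
\item $\Gamma_t$ is a supermartingale, and is a martingale on $[0,T]$ if and only if $m(T)=m(0)$;
\item for continuous weights, $\Gamma_t$ is almost surely left-continuous, and its set of discontinuities is exactly the deterministic set $\{t:m(t+)<m(t)\}$;
\item $\Gamma_t$ almost surely has finite $p$-variation in the Wasserstein norm \eqref{eq:norm} for every $p>2$.
\end{itemize}
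For Gaussian weights, $0<T<2\log 2$ and $d\Gamma=f\,d\theta$,
\begin{itemize}
\item the lower limit is almost surely a uniform limit on $[0,T]$ if $f\in L\log L$, whereas for every non-decreasing $\phi\ge0$ with $\phi(x)=o(\log x)$ there is an $f$ with $\int f\phi(f)\,d\theta<\infty$ for which $\Gamma_t^{(n)}$ almost surely diverges on a dense subset of $(0,\log2)$;
\item if $f\in L\log^\beta L$ then $\Gamma_t$ is H\"older on $[0,T]$ of every order less than $\min(\beta,1/2)$, and this exponent is optimal.
\end{itemize}
\end{results}

The last two items are proved for general measures, under conditions weaker than \eqref{eq:AR}. These conditions are sharp in their scales, although we do not claim that they are necessary for each individual measure. For the uniform measure we show that the true limit exists at all times, whatever the weight process. With Gaussian weights $\theta_t$ is H\"older of every order less than $1/2$ on the whole half line, yet its normalization has no limit at the extinction time $2\log 2$. We also obtain the stochastic differential equation of the process from any initial measure. It contains two killing terms that vanish under \eqref{eq:AR}.

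The function $m$ involves only one time, and computing it is the classical non-degeneracy problem, which we do not address. Let $d(\xi)=\liminf_n-\frac1n\log\Gamma(\xi_n)$. Barral and Jin \cite{BJ22} improved Fan's theorem by showing that $m(t)=\Gamma(\rt)$ if $d>H(t)$ almost everywhere, and $m(t)=0$ if $d<H(t)$ almost everywhere. Our counterexample has $d=\log2$ almost everywhere, so their condition cannot simply be substituted for \eqref{eq:AR} in the theorem of \cite{AR14}. Two examples with Gaussian weights illustrate the continuity criterion. A point mass has $m(0+)=0$, and its path jumps at time zero. The uniform measure has $m=\mathbf 1_{[0,2\log2)}$, so its path is continuous although its mean is not.

Several ingredients have earlier sources. The splitting of a measure into a conserved and a killed part is due to Kahane \cite{K87}. The composition of two cascades, and the size-biasing that we use, go back to \cite{KP76} and to Waymire and Williams \cite{WW95,WW96}. The array $\Gamma_t^{(n)}$ is a two-parameter martingale, and the class $L\log L$ is familiar in that setting from Cairoli \cite{C70} and Blackwell and Dubins \cite{BD63}. Czichowsky and Schachermayer \cite{CS16} show that general sequences of non-negative martingales can have limits with jumps on both sides at random times. The main work in our construction is to exclude such extra jumps for cascades. We cascade each piece of $\Gamma$ by the weights \emph{at the time that piece dies}, which produces a random measure $\Lambda$ on the time axis. We then show that an exceptional time would be an atom of $\Lambda$, and that $\Lambda$ has no atoms. Exceptional times of a different kind, for thick points under stationary dynamics of the free field, are studied in \cite{ES26}.

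Section \ref{sec:background} fixes notation and collects the fixed time facts. Section \ref{sec:process} constructs the process and proves the general results. Section \ref{sec:gaussian} contains the stochastic differential equation and the counterexample, and Section \ref{sec:holder} treats H\"older continuity. Section \ref{sec:polymers} gives an application to tree polymers.

\section{Background and Notation}\label{sec:background}

\subsection{Measures on $\partial\mt$}

A vertex $v$ has generation $|v|$, parent $v_p$ and children $v_L,v_R$. We write $u\ge v$ if $u$ is $v$ or a descendant of $v$, and $u\wedge v$ for the last common ancestor. A finite measure is the same thing as a function $\mu:\mt\to[0,\infty)$ with $\mu(v)=\mu(v_L)+\mu(v_R)$. Weak convergence is convergence at every vertex, and it is metrized by the norm
\begin{equation}\label{eq:norm}
\|\mu-\nu\|=\sum_{v\in\mt}2^{-|v|}|\mu(v)-\nu(v)| .
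\end{equation}
For probability measures, the Wasserstein distance associated with the metric $2^{-|\xi\wedge\eta|}$ is $d_W(\mu,\nu)=\frac12\|\mu-\nu\|$, by the usual formula for transport on a tree \cite{EM12}. We write $\tilde\mu=\mu/\mu(\rt)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Dynamic Weights}

\begin{definition}\label{def:weights}
A \emph{weight process} is a c\`adl\`ag process $(W_t)_{t\ge0}$ with $W_0=1$, $W_t>0$ and $\E[W_t]=1$, such that $\log W_t$ has independent increments.
\end{definition}

A process given only on $[0,T]$ can be held constant afterwards. A weight process is a strictly positive martingale, so $W$ and $1/W$ are almost surely locally bounded. Attach an independent copy to each $v\ne\rt$ and put $X_t(v)=\prod_{\rt<u\le v}W_t(u)$. For any measure $\mu$ and $n\ge|v|$ we write
\[
\mu_t^{(n)}(v)=\sum_{u\ge v,\,|u|=n}\mu(u)X_t(u),\qquad \mu_t(v)=\liminf_{n\to\infty}\mu_t^{(n)}(v).
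\]
Let $\cW_t$ be the usual augmentation of the time filtration of the weights, and let $\cG_n$ be generated by the whole paths $W(v)$, $|v|\le n$. Then $\mu_t^{(n)}(v)$ is a martingale in $t$ for $\cW_t$ and in $n$ for $\cG_n$. In particular, for fixed $t$ the lower limit is almost surely a limit, and so is additive in $\mu$ and in $v$. At all times we have
\begin{equation}\label{eq:factor}
\Gamma_t(v)=X_t(v)Z_t(v),
\end{equation}
where $Z(v)$ is the total mass process of the subtree at $v$ and depends only on the weights strictly below $v$. By \eqref{eq:factor} and Kolmogorov's zero-one law, $\P(\Gamma_t=0)\in\{0,1\}$.

\subsection{Conserved and Killed Measures}

Say that $\mu$ is \emph{conserved} at time $q$ if $\E[\mu_q(\rt)]=\mu(\rt)$, or equivalently if $\mu_q^{(n)}(v)$ converges in $L^1$ for every $v$. Say that it is \emph{killed} at $q$ if $\mu_q=0$ almost surely. Both properties pass to smaller measures. The first also passes to finite sums and increasing limits, by comparing means. Define the deterministic measures
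\[
\rho^q(v)=\E[\Gamma_q(v)] .
\]
Thus $\rho^q\le\Gamma$ and $m(q)=\rho^q(\rt)$. The next lemma is Kahane's decomposition \cite{K87}.

\begin{lemma}\label{lem:kahane}
At time $q$ the measure $\rho^q$ is conserved and $\Gamma-\rho^q$ is killed. A measure conserved at $q$ is conserved at all earlier times, and $q\mapsto\rho^q$ is non-increasing.
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $(\rho^q)^{(n)}_q(\rt)=\E[\Gamma_q(\rt)\mid\cG_n]$. This converges to $\Gamma_q(\rt)$ almost surely and in $L^1$, which gives the first sentence. For $t\le q$ we have $\mu_t^{(n)}(v)=\E[\mu_q^{(n)}(v)\mid\cW_t]$, so $L^1$ convergence passes from $q$ to $t$. Hence $\rho^t(v)\ge\E[\rho^q_t(v)]=\rho^q(v)$.
\end{proof}

\begin{lemma}\label{lem:ucp}
\begin{enumerate}[(i)]
\item If $\mu$ is conserved at $q$, then on $[0,q]$ the process $\mu_t(v)$ is indistinguishable from the c\`adl\`ag martingale $M_t=\E[\mu_q(v)\mid\cW_t]$, and $\sup_{t\le q}|\mu_t^{(n)}(v)-\mu_t(v)|\to0$ in probability.
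\item If $\mu$ is killed at $q$, then $\sup_{t\ge q}\mu_t^{(n)}(\rt)\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By Doob's inequality $\mu^{(n)}_t(v)\to M_t$ uniformly on $[0,q]$ in probability. Passing to a subsequence shows that almost surely $\mu_t(v)\le M_t$ for all $t\le q$. In the other direction, the c\`adl\`ag martingale $M^N_t=\E[\inf_{n\ge N}\mu_q^{(n)}(v)\mid\cW_t]$ lies below $\mu_t^{(n)}(v)$ for all $n\ge N$ and $t\le q$, and hence below $\mu_t(v)$. Doob's inequality gives $M^N\to M$ uniformly, proving (i). Part (ii) follows from Doob's inequality conditioned on $\cW_q$:
\begin{equation}\label{eq:doob}
\P\Big(\sup_{t\ge q}\mu_t^{(n)}(\rt)>\eps\Big)\le\E\big[1\wedge \eps^{-1}\mu_q^{(n)}(\rt)\big].
\end{equation}
\end{proof}

In case (i), $\mu_t$ is almost surely a uniform limit along a subsequence. It is therefore a measure for all $t\le q$, and is continuous on $[0,q]$ wherever no weight jumps. If also $\mu(v)>0$ then $\mu_q(v)>0$ almost surely, so the martingale $\mu_t(v)$ is bounded away from zero on $[0,q]$.

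\section{A Markov Process from Every Initial Measure}\label{sec:process}

In this section $\Gamma$ and $W$ are arbitrary. Fix a countable dense set $\cD\subset[0,\infty)$ that contains $0$, the discontinuities of $m$, and the countably many $t$ with $\P(W_t\ne W_{t-})>0$. Until the end of Section \ref{sec:construction}, $I$ and $J$ denote bounded open intervals with endpoints in $\cD$. Write $\rho^{t\pm}$ for the one-sided limits of $\rho^t$. The part of $\Gamma$ that dies during $I=(a,b)$ is
\[
\rho^I=\rho^{a+}-\rho^{b-}.
\]

\subsection{Cascading at the Time of Death}

Let $\nu_v$ be the Stieltjes measure on $(0,\infty)$ of $t\mapsto-\rho^t(v)$, so that $\nu_v(I)=\rho^I(v)$. Its atoms lie in $\cD$. Let $\kappa_v$ be its non-atomic part, and note that $\kappa_v=\kappa_{v_L}+\kappa_{v_R}$. Define random measures on $[0,\infty)$ by
\[
\Lambda^{(n)}(dt)=\sum_{|v|=n}X_t(v)\,\kappa_v(dt).
\]

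\begin{lemma}\label{lem:Lambda}
Almost surely $\Lambda^{(n)}$ converges vaguely to a measure $\Lambda$ with no atoms.
\end{lemma}

\begin{proof}
For each $v$ consider the measures $\sum_{u\ge v,|u|=n}X_t(v)^{-1}X_t(u)\kappa_u(dt)$. Their integrals against a non-negative test function form a martingale in $n$. So they converge vaguely, almost surely, to a measure $\Lambda_v$ that depends only on the weights strictly below $v$, and $\E[\Lambda_v]\le\kappa_v$ by Fatou's lemma. Put $\Lambda=\Lambda_\rt$.

Since $\kappa_v$ has no atoms, $\Lambda_v$ almost surely gives no mass to a countable set that is independent of it. This has two consequences. First, $X_t(v)$ is continuous $\Lambda_v$-almost everywhere, so we may pass to the limit and obtain, for every $n$,
\[
\Lambda(dt)=\sum_{|v|=n}X_t(v)\Lambda_v(dt).
\]
Second, no two of the measures in this sum share an atom. Every atom of $\Lambda$ in $[a,b]$ therefore has mass at most $\max_{|v|=n}U_v$, where $U_v=\int_{[a,b]}X_t(v)\Lambda_v(dt)$.

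Let $t_0=\inf\{t:\P(W_t\ne1)>0\}$. Before $t_0$ we have $\rho^t=\Gamma$, so $\kappa_\rt$ and $\Lambda$ are carried by $(t_0,\infty)$. It remains to show that $\max_{|v|=n}U_v\to0$ in probability when $t_0<a<b$. We do this by resampling generation $n$.

Write $U_v=W_a(v)V_v$. The family $(W_a(v))_{|v|=n}$ is independent of $\cG_{n-1}$ and $(V_v)_{|v|=n}$ taken together. Let $W'(v)$ be new independent copies of $W_a$, and put
\[
F=\Lambda[a,b]=\sum_{|v|=n}W_a(v)V_v,\qquad F_n'=\sum_{|v|=n}W'(v)V_v .
\]
These variables have the same conditional law given $\cG_{n-1}$, so
\[
\E|F-F_n'|\le2\E\big|F-\E[F\mid\cG_{n-1}]\big|\longrightarrow0 .
\]
Given the $V_v$, the terms $(W'(v)-W_a(v))V_v$ are independent and symmetric. By L\'evy's inequality,
\[
\P\Big(\max_{|v|=n}U_v\Big|\frac{W'(v)}{W_a(v)}-1\Big|>x\Big)\le2\P(|F-F_n'|>x).
\]
Since $a>t_0$, the variable $W_a$ is not constant. Hence there is a $c>0$ with $\P(|W_a/w-1|>c)\ge c$ for every $w>0$. Apply this at a vertex maximizing $U_v$, chosen independently of the $W'$. We get $c\,\P(\max_{|v|=n}U_v>\eps)\le2\P(|F-F_n'|>c\eps)\to0$.
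\end{proof}

\subsection{Construction and Path Properties}\label{sec:construction}

\begin{theorem}\label{thm:main}
Each $\Gamma_t(v)$ is a $\cW_t$-supermartingale, and $\Gamma_t$ is a martingale on $[0,T]$ if and only if $m(T)=m(0)$. Moreover, with probability one,
\begin{enumerate}[(i)]
\item $\Gamma_t$ is a finite measure for every $t\ge0$;
\item $t\mapsto\Gamma_t$ has one-sided limits everywhere, and is left-continuous at every time at which no weight jumps;
\item $t\mapsto \Gamma_t$ is right-continuous at exactly those times at which $m$ is;
\item $t\mapsto\Gamma_t$ has finite $p$-variation on $[0,\infty)$ in the norm \eqref{eq:norm}, for every $p>2$.
\end{enumerate}
\end{theorem}

For $I=(a,b)$ we split $\Gamma=\rho^{b-}+\rho^I+(\Gamma-\rho^{a+})$. The first part is conserved at every $q<b$, and the last is killed at every $q>a$. By Lemma \ref{lem:ucp} and a diagonal argument, there is a deterministic subsequence $\mathcal N$ along which, almost surely, for all $I$ and all $t\in I$, the cascade of the first part converges to $\rho^{b-}_t$ and that of the last part converges to zero. Therefore
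\begin{equation}\label{eq:sandwich}
\rho^{b-}_t(v)\le\Gamma_t(v)\le\rho^{b-}_t(v)+e(I)\qquad(t\in I,\ v\in\mt),
\end{equation}
where
\[
e(I)=\liminf_{n\in\mathcal N}\ \sup_{t\in I}\,(\rho^I)_t^{(n)}(\rt).
\]
The error $e(I)$ increases with $I$. Doob's inequality and Fatou's lemma give
\begin{equation}\label{eq:weak}
\P(e(I)>\eps)\le\rho^I(\rt)/\eps .
\end{equation}
Summing this over a fine partition does not give a small bound, so it does not exclude random times at which the error persists. That is the role of Lemma \ref{lem:Lambda}.

\begin{proposition}\label{prop:error}
Almost surely, $\inf_{I\ni t}e(I)=0$ for every $t\notin\cD$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and $k$. For $n\ge k$ and $t\in I$,
\[
(\rho^I)_t^{(n)}(\rt)\le\sum_{|v|=k}\Big(\sup_{s\in I}X_s(v)\Big)\frac{(\rho^I)_t^{(n)}(v)}{X_t(v)} .
\]
Given $\cG_k$, the right side is a non-negative martingale in $t\ge0$. So, as for \eqref{eq:weak},
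\begin{equation}\label{eq:condweak}
\P(e(I)>\eps\mid\cG_k)\le\frac1\eps\sum_{|v|=k}\nu_v(I)\sup_{s\in I}X_s(v).
\end{equation}
Fix $J$ and enumerate $\cD$. Let $\mathcal P_j$ be the set of intervals left when the first $j$ points of $\cD$ are removed from $J$, and let
\[
E_J=\bigcap_j\bigcup_{I\in\mathcal P_j}\{e(I)>\eps\}.
\]
Every atom of $\nu_v$ is eventually removed, and $X(v)$ is bounded on $J$ and continuous $\kappa_v$-almost everywhere. By dominated convergence,
\[
\sum_{I\in\mathcal P_j}\nu_v(I)\sup_{s\in I}X_s(v)\longrightarrow\int_JX_t(v)\kappa_v(dt).
\]
Thus \eqref{eq:condweak} yields $\eps\,\P(E_J\mid\cG_k)\le\Lambda^{(k)}(J)$. Letting $k\to\infty$, we find that almost surely
\[
\eps\,\mathbf 1_{E_J}\le\Lambda(\bar J)\quad\text{for all }J.
\]
If $t\notin\cD$ and $\inf_{I\ni t}e(I)>\eps$, then $E_J$ occurs for every $J\ni t$. This forces $\Lambda(\{t\})\ge\eps$, which Lemma \ref{lem:Lambda} excludes.
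\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The supermartingale property follows from Fatou's lemma, and the martingale criterion from Lemma \ref{lem:ucp}.

\emph{Times outside $\cD$.} By \eqref{eq:sandwich} and Proposition \ref{prop:error}, for any $\eps>0$ the process is within $\eps$ of some $\rho^{b-}_s$, at all vertices and all $s$ near $t$. The latter process is measure-valued, c\`adl\`ag, and continuous where no weight jumps. This proves (i)--(iii) at all $t\notin\cD$ simultaneously.

\emph{Times in $\cD$.} These are countably many, so we may fix one. Part (i) is then clear. By \eqref{eq:weak} and monotonicity, almost surely $e((t,b))\to0$ as $b\downarrow t$ and, if $t>0$, $e((a,t))\to0$ as $a\uparrow t$. The first fact and \eqref{eq:sandwich} give
\[
\Gamma_{t+}(v)=\lim_{b\downarrow t}\rho^{b-}_t(v)=\rho^{t+}_t(v),
\]
where the second equality holds by monotonicity and equality of means. Hence
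\begin{equation}\label{eq:jump}
\Gamma_t-\Gamma_{t+}=(\rho^t-\rho^{t+})_t .
\end{equation}
This has expected mass $m(t)-m(t+)$, and the zero-one law gives (iii).

The second fact gives $\Gamma_{t-}(v)=\lim_{s\uparrow t}\rho^{t-}_s(v)$, which exists by martingale convergence. If $\P(W_t\neq W_{t-})>0$ then almost surely some weight jumps at $t$, and there is nothing more to prove. Otherwise write $\rho^{t-}=\rho^t+\mu$. By Lemma \ref{lem:ucp}, $\rho^t_s\to\rho^t_t=\Gamma_t$ as $s\uparrow t$. The measure $\mu$ is conserved before $t$ and killed at $t$, so by Fatou's lemma
\[
\E[\mu_{t-}(\rt)\mid\cG_n]\le\lim_{s\uparrow t}\mu_s^{(n)}(\rt)=\mu^{(n)}_t(\rt)\longrightarrow0 .
\]
Thus $\mu_{t-}=0$, which proves (ii).

\emph{Variation.} Let $V_p$ denote the $p$-variation seminorm. L\'epingle's inequality \cite{L76} states that $\E[V_p(M)]\le C_p\E[\sup|M|]$ for c\`adl\`ag martingales and $p>2$. Suppose $M\ge0$ and $0<M_0=y\le x$, and stop $M$ when it exceeds $x$, which happens with probability at most $y/x$. The stopped martingale has expected supremum at most $y(2+\log(x/y))$. So
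\[
\P(V_p(M)>x)\le C\,\frac yx\Big(1+\log\frac xy\Big),\qquad\text{and hence}\qquad \E[V_p(M)^{2/3}]\le Cy^{2/3}.
\]
By (iii), the variation of $\Gamma_\cdot(v)$ can be computed on $\cD$, where it is the limit of the martingales $\Gamma^{(n)}_\cdot(v)$. Fatou's lemma gives $\E[V_p(\Gamma_\cdot(v))^{2/3}]\le C\,\Gamma(v)^{2/3}$. Therefore
\[
\E[V_p(\Gamma_\cdot)^{2/3}]\le C\sum_v\big(2^{-|v|}\Gamma(v)\big)^{2/3}\le C\,\Gamma(\rt)^{2/3}\sum_n2^{-n/3}<\infty. \qedhere
\]
\end{proof}

\subsection{The Strong Markov Property}

Let $\sigma$ be a finite $\cW_t$-stopping time. Given $\cW_\sigma$, the processes $t\mapsto W_{t\vee\sigma}(v)/W_\sigma(v)$ are i.i.d.\ weight processes whose law depends only on $\sigma$, as one sees by approximating $\sigma$ from above by discrete stopping times. The strong Markov property of $\Gamma_t$ is therefore a consequence of the following identity.

\begin{theorem}\label{thm:markov}
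Almost surely, $\Gamma_t=\cC(\Gamma_\sigma;W_t/W_\sigma)$ for all $t\ge\sigma$.
\end{theorem}

\begin{proof}
Call the right side $\Gamma_t'$. Fix $t\in\cD$ and $v\in\mt$. For $k\ge n\ge|v|$ and $s\le t$ let
\[
F_s^{n,k}=\sum_{u\ge v,\,|u|=n}\frac{X_t(u)}{X_s(u)}\,\Gamma^{(k)}_s(u),
\]
and let $F_s^n$ be the same sum with $\Gamma_s(u)$ in place of $\Gamma_s^{(k)}(u)$. Given $\cG_n$, the process $s\mapsto F_s^{n,k}$ is a martingale that runs from $\Gamma_t^{(n)}(v)$ to $\Gamma_t^{(k)}(v)$. Apply Doob's inequality and split $\Gamma$ as in Lemma \ref{lem:kahane}. This gives
\[
\eps\,\P\Big(\sup_{s\le t}|F^{n,k}_s-\Gamma_t^{(n)}(v)|>\eps\,\Big|\,\cG_n\Big)\le \E\big[|\rho^t_t(v)-(\rho^t)^{(n)}_t(v)|\,\big|\,\cG_n\big]+2(\Gamma-\rho^t)^{(n)}_t(v).
\]
The right side does not involve $k$, and tends to zero in probability as $n\to\infty$. Let $k\to\infty$ with $s$ restricted to $\cD$, and then use right-continuity off $\cD$. We obtain $\sup_{s\le t}|F_s^n-\Gamma_t(v)|\to0$ in probability.

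On $\{\sigma\le t\}$, the variable $F^n_\sigma$ is the level $n$ approximation of $\Gamma'_t(v)$, which converges almost surely. So almost surely $\Gamma_t'=\Gamma_t$ for all $t\in\cD$ with $t\ge\sigma$. Equality at $t=\sigma$ holds because $\Gamma_\sigma$ is a measure.

Now apply Theorem \ref{thm:main} to $\Gamma'$, conditionally on $\cW_\sigma$. This process is right-continuous outside a countable set $\cD'$ determined by $\sigma$ and $\Gamma_\sigma$. Hence the two processes agree after $\sigma$ except possibly on $\cD'\setminus\cD$. A time $t>\sigma$ in that set is conditionally deterministic and is not a fixed discontinuity of $W$. Almost surely no weight jumps there, so both processes are left-continuous at $t$, and they agree at $t$ as well.
\end{proof}

\subsection{When the Lower Limit is a Limit}

For $a>0$ let
\[
N_a(\xi)=\sup\{k\ge1:\Gamma(\xi_k)>e^{-ak}\},\qquad\sup\emptyset=0 .
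\]

\begin{theorem}\label{thm:limit}
\begin{enumerate}[(i)]
\item Suppose that $\E[W_T\log^2W_T]<\infty$ and that $\int N_a\,d\Gamma<\infty$ for some $a>H(T)$. Then almost surely $\Gamma_t^{(n)}\to\Gamma_t$ uniformly on $[0,T]$.
\item For every weight process, almost surely $\theta_t^{(n)}\to\theta_t$ for all $t\ge0$. The convergence is uniform on $[0,T]$ whenever $H(T)<\log2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:N}
Under \eqref{eq:AR} there are $a>H(T)$ and $h>1$ with $\lambda_\Gamma(h)<-a(h-1)$. Since $\Gamma\{\xi:\Gamma(\xi_n)>e^{-an}\}\le e^{an(h-1)}\sum_{|v|=n}\Gamma(v)^h$, the variable $N_a$ then has an exponential tail.

If instead $d\Gamma=f\,d\theta$ and $\eta=\log2-a>0$, the maximal inequality gives $\theta(N_a>n)\le e^{-\eta n}\Gamma(\rt)$. Thus $\Gamma(N_a>n)\le\Gamma(f>e^{\eta n/2})+e^{-\eta n/2}\Gamma(\rt)$. So for $\beta>0$, the condition $f\in L\log^\beta L$, meaning $\int f\log^\beta(2+f)\,d\theta<\infty$, implies $\int N_a^\beta\,d\Gamma<\infty$.
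\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $M_n=\Gamma_T^{(n)}(\rt)$. For uniform convergence it suffices that $\E[\sup_nM_n]<\infty$, by a standard argument (compare \cite{BD63,C70}). Indeed, $\Gamma$ is then conserved at $T$, and $R_N=\sup_{n\ge N}|\Gamma_T^{(n)}(v)-\Gamma_T(v)|$ tends to zero in $L^1$. The quantity $\sup_{n\ge N}\sup_{t\le T}|\Gamma_t^{(n)}(v)-\Gamma_t(v)|$ decreases in $N$ and is at most $\sup_{t}\E[R_N\mid\cW_t]$, which tends to zero in probability.

(i) Weighting the probability by $X_T(\xi_n)$ makes $S_k=\log X_T(\xi_k)$, $k\le n$, a random walk whose steps have mean $H(T)$ and finite variance. Fix $a'\in(H(T),a)$ and let $S^*=\sup_{k\ge0}(S_k-a'k)$. A walk with negative drift and finite variance has an integrable maximum \cite{KW56}, so $\E[S^*]<\infty$. Given the weights along $\xi$, the mean of $M_n$ is at most
\[
\sum_{k\le n}\Gamma(\xi_k)e^{S_k}\le Ce^{aN_a(\xi)+S^*}.
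\]
By Jensen's inequality,
\[
\E[M_n\log(1+M_n)]=\int\E[X_T(\xi_n)\log(1+M_n)]\,d\Gamma(\xi)\le\int\big(C+aN_a+\E[S^*]\big)\,d\Gamma .
\]
Doob's $L\log L$ inequality now gives $\E[\sup_nM_n]<\infty$.

(ii) Suppose $H(T)<\log2$, so that $c=\E[1\wedge\theta_T(\rt)]>0$ by \cite{KP76}. We argue as in Biggins \cite{B79}. Given $\cG_n$, the ratio $\theta_T(\rt)/M_n$ is a convex combination of copies of $\theta_T(\rt)$. Truncating these at $1$ shows that the ratio is at least $c/2$ with probability at least $c/2$. Taking the first $n$ with $M_n>x$ gives $\P(\sup_nM_n>x)\le\frac2c\P(\theta_T(\rt)\ge cx/2)$, and so $\E[\sup_nM_n]<\infty$.

Suppose $H(q)\in(\log2,\infty]$. Then $2^{1-r}\E[W_q^r]<1$ for some $r\in(0,1)$, and $\E[\theta_q^{(n)}(\rt)^r]\le(2^{1-r}\E[W_q^r])^n$. By \eqref{eq:doob} and Borel--Cantelli, $\theta_t^{(n)}\to0$ uniformly on $[q,\infty)$ almost surely.

Countably many such $T$ and $q$ cover all times with $H(t)\ne\log2$. For $s<t$ we have $H(t)=H(s)+\E[(W_t/W_s)\log(W_t/W_s)]$, and the last term is positive unless $W_t=W_s$ almost surely. So $\{H=\log2\}$ is an interval, possibly empty, on which all weights are almost surely constant. There the claim is a fixed time statement.
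\end{proof}

\section{Gaussian Weight Processes}\label{sec:gaussian}

From now on $W_t(v)=e^{B_t(v)-t/2}$ with independent Brownian motions $B(v)$, so $H(t)=t/2$. We write $t_c=2\log2$.

\subsection{The Evolution Equation}

Define the accumulated overlap and the mass lost in jumps by
\[
A_t=\int_0^t\sum_{v\ne\rt}\Gamma_s(v)^2\,ds,\qquad D_t=\sum_{s<t}\big(\Gamma_s(\rt)-\Gamma_{s+}(\rt)\big).
\]
The next result extends the equation derived in \cite{AR14} under \eqref{eq:AR}.

\begin{proposition}\label{prop:sde}
For every $\Gamma$, almost surely for all $t\ge0$ we have $A_t<\infty$ and
\[
\Gamma_t(\rt)=\Gamma(\rt)+\sum_{v\ne\rt}\int_0^t\Gamma_s(v)\,dB_s(v)-\Lambda[0,t]-D_t .
\]
\end{proposition}

\begin{proof}
Extend $\nu_v$ to $[0,\infty]$ by an atom $\Gamma(v)-\rho^{0+}(v)$ at $0$ and an atom $\lim_{t\to\infty}\rho^t(v)$ at $\infty$. The process $\sum_{|v|=n}\int X_{t\wedge s}(v)\nu_v(ds)$ is a non-negative martingale in $t$. It equals
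\[
(\rho^t)^{(n)}_t(\rt)+\sum_{s<t}(\rho^s-\rho^{s+})_s^{(n)}(\rt)+\sum_{0<s\le t}(\rho^{s-}-\rho^s)_s^{(n)}(\rt)+\Lambda^{(n)}[0,t].
\]
The terms of the two series have summable means that do not depend on $n$, so limits in probability may be taken termwise. By Lemma \ref{lem:kahane}, Lemma \ref{lem:Lambda} and \eqref{eq:jump}, the limit is $\Gamma_t(\rt)+D_t+\Lambda[0,t]$. This process is continuous by Theorem \ref{thm:main} and is a supermartingale by Fatou's lemma. The Doob--Meyer decomposition gives
\[
\Gamma_t(\rt)+D_t=M_t-K_t,
\]
where $M$ is a non-negative continuous local martingale, $K$ is continuous, $K_0=0$ and $dK\ge\Lambda$.

For $a<b$ we have $\E[K_b-K_a]\le m(a)-m(b)$. As $K$ is continuous, it follows that $\E[dK]\le\kappa_\rt$. The same argument applies to the subtree process $Z(v)$ of \eqref{eq:factor}, and gives processes $M^v$ and $K^v$, independent of $\cG_{|v|}$, with $\E[dK^v]\le\kappa_v$. Apply the product rule to $\Gamma_t(\rt)=\sum_{|v|=n}X_t(v)Z_t(v)$:
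\[
dK_t=\sum_{|v|=n}X_t(v)\,dK_t^v,\qquad dM_t=\sum_{|v|=n}\big(Z_t(v)\,dX_t(v)+X_t(v)\,dM^v_t\big).
\]
The first identity gives $\E[K_t\mid\cG_n]\le\Lambda^{(n)}[0,t]$. Letting $n\to\infty$ shows that $K_t=\Lambda[0,t]$. The second gives $d\langle M,B(u)\rangle_t=\Gamma_t(u)\,dt$ for $0<|u|\le n$. The martingale representation theorem then identifies $M$ and shows that $A=\langle M\rangle$ is finite.
\end{proof}

If $\Gamma$ is conserved at $T$, or if $\Gamma=\theta$ and $T$ is arbitrary, then $\Lambda[0,T]=D_T=0$. The same holds for the restriction of $\Gamma$ to the rays through $v$. In these cases $\Gamma_t(v)$ is a continuous local martingale on $[0,T]$, with
\begin{equation}\label{eq:sdev}
d\Gamma_t(v)=\Gamma_t(v)\sum_{\rt<u\le v}dB_t(u)+\sum_{u>v}\Gamma_t(u)\,dB_t(u).
\end{equation}

\subsection{Exceptional Times}

Every measure $f\,d\theta$ is conserved at all $T<t_c$, being the increasing limit of $(f\wedge n)\,d\theta$. So its cascade process is a continuous martingale on $[0,t_c)$. If $f\in L\log L$ the finite level cascades converge to it locally uniformly, by Theorem \ref{thm:limit} and Remark \ref{rem:N}. This condition cannot be weakened.

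\begin{theorem}\label{thm:counter}
Let $\phi\ge0$ be non-decreasing with $\phi(x)=o(\log x)$ as $x\to\infty$. There is a finite measure $d\Gamma=f\,d\theta$ with $\int f\phi(f)\,d\theta<\infty$ such that, almost surely, $\limsup_n\Gamma_t^{(n)}(\rt)=\infty$ for all $t$ in a dense $G_\delta$ subset of $(0,\log2)$.
\end{theorem}

We use measures that stop branching for a long stretch. For $\ell>k$, let $\pi_{k,\ell}$ be $\theta$ conditioned to turn left at steps $k+1,\dots,\ell$. For $|v|=k$ let $v^n$ be the leftmost descendant of $v$ in generation $n$. Then $\pi_{k,\ell}(v^n)=2^{-k}$ for $k\le n\le\ell$.

If $\sum c_j<\infty$, the density of $\sum_jc_j\pi_{k_j,\ell_j}$ has the form $f=\sum_jh_j\mathbf 1_{E_j}$, with $h_j=c_j2^{\ell_j-k_j}$ and $\theta(E_j)=c_j/h_j$. When $h_{j+1}\ge2h_j$ for all $j$, we have $f(\xi)\le2h_j$ for the last $j$ with $\xi\in E_j$. Hence
\begin{equation}\label{eq:orlicz}
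\int f\phi(f)\,d\theta\le2\sum_jc_j\phi(2h_j).
\end{equation}
The next lemma says that each level of the stretch gives a separate chance of a large peak.

\begin{lemma}\label{lem:spike}
Let $Q\subset(0,\log2)$ be compact. There is a $c>0$ such that the following holds for all large $k$. If $\cL$ is a non-empty set of integers $n$ with $t_n:=kt_c/n\in Q$, then
\[
\P\Big(2^{-k}X_t(v^n)\ge|\cL|\text{ for some }|v|=k,\ n\in\cL,\ t\in[t_n-k^{-1/2},t_n]\Big)\ge c .
\]
\end{lemma}

\begin{proof}
All constants depend only on $Q$. Note that $2k<n\le Ck$ for $n\in\cL$. Let $\mathcal S$ be the set of pairs $(n,t)$ as in the statement with $kt$ an integer, so that $|\mathcal S|\asymp|\cL|\sqrt k$. Put $L=2^k|\cL|$ and $p=1/(L\sqrt k)$. Let $Y$ count the triples $(v,n,t)$, with $(n,t)\in\mathcal S$, for which $G=\log X_t(v^n)$ is at least $\log L$.

If $g$ is the $N(nt/2,nt)$ density, then $\P(G\ge\log L)=\int_{\log L}^\infty e^{-x}g(x)\,dx$. Since $|nt/2-\log L|\le C\sqrt k$, this is comparable to $p$. So $\E[Y]\asymp2^k|\mathcal S|p\asymp1$.

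For the second moment we use the following consequence of exponential tilting. For a Gaussian vector $(G_1,\dots,G_r)$ with covariance $\Sigma$,
\begin{equation}\label{eq:tilt}
\P\big(\min_iG_i\ge\log L\big)\le L^{-r}(\det\Sigma)^{-1/2}\E\big[e^{G_1+\dots+G_r}\big].
\end{equation}
Let $G$ and $G'$ correspond to $(v,n,t)$ and $(v',n',t')$.

If $v=v'$, then $\Delta=\operatorname{Var}(G-G')\ge c(|n-n'|+k|t-t'|)$. The average $(G+G')/2$ has variance at least $ck$, and $\E[e^{(G+G')/2}]=e^{-\Delta/8}$. By \eqref{eq:tilt} with $r=1$, both triples are counted with probability at most $Cpe^{-\Delta/8}$. The sum of this over $(n',t')$ is at most $Cp$.

If $|v\wedge v'|=j<k$, the covariance is $j(t\wedge t')\le jb$, where $b=\max Q<\log 2$. The determinant is at least $\frac34nn'tt'\ge ck^2$. By \eqref{eq:tilt} with $r=2$, both triples are counted with probability at most $Cp^2e^{jb}$. Altogether
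\[
\E[Y^2]\le C2^k|\mathcal S|p+C(2^k|\mathcal S|p)^2\sum_{j<k}2^{-j}e^{jb}\le C,
\]
and $\P(Y>0)\ge\E[Y]^2/\E[Y^2]\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $\Gamma=\sum_{j\ge2}c_j\pi_{k_j,jk_j}$ with $c_j=j/k_j$. Choose $k_j$ increasing so fast that $h_{j+1}\ge2h_j$ and $c_j(1+\phi(2^{jk_j}))\le2^{-j}$. This is possible because $\phi(x)=o(\log x)$. Then \eqref{eq:orlicz} gives the integrability.

Let $I\subset(0,\log2)$ be an open interval and $Q\subset I$ a compact interval of positive length. Apply Lemma \ref{lem:spike} with $k=k_j$ and $\cL=\{n:t_n\in Q\}$. For large $j$ we have $|\cL|\ge ck_j$ and $\max\cL\le jk_j$. Therefore
\[
\P\Big(\sup_{t\in I}\sup_n\Gamma_t^{(n)}(\rt)\ge cj\Big)\ge c
\]
for all large $j$, and the supremum is infinite with positive probability. This is a tail event, because each weight is bounded above and below on $I$. So it has probability one.

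Taking all rational $I$, we see that almost surely each open set $\{t:\sup_n\Gamma_t^{(n)}(\rt)>r\}$, $r\in\mathbb N$, is dense in $(0,\log2)$. Baire's theorem finishes the proof.
\end{proof}

\section{H\"older Continuity}\label{sec:holder}

The bound on the $p$-variation in Theorem \ref{thm:main} does not depend on how time is parametrized. H\"older continuity does, and it turns out to be sensitive to the initial measure.

\begin{theorem}\label{thm:holder}
Let $T>0$.
\begin{enumerate}[(i)]
\item Suppose $\Gamma\ne0$ and $\int N_a^\beta\,d\Gamma<\infty$ for some $a>T/2$ and $\beta>0$. Then almost surely $\Gamma_t$ and $\tilde\Gamma_t$ are H\"older on $[0,T]$ of every order less than $\min(\beta,1/2)$. The quantity
\[
\limsup_{h\downarrow0}\ \sup_{s,t\le T,\ |t-s|\le h}\frac{d_W(\tilde\Gamma_s,\tilde\Gamma_t)}{\sqrt{h\log(1/h)}}
\]
is almost surely positive, and it is finite if $\beta>1/2$.
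\item Let $T<t_c$ and $0\le\beta<1/2$. There is a non-zero $d\Gamma=f\,d\theta$ with $f\in L\log^\beta L$ such that almost surely $\tilde\Gamma_t$ is not H\"older on $[0,T]$ of any order greater than $\beta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:critical}
Almost surely $\theta_t$ is H\"older on $[0,\infty)$ of every order less than $1/2$.
\end{theorem}

Both proofs start from the fact that the process has Brownian regularity in the clock $A$.

\begin{lemma}\label{lem:clock}
Let $\Gamma\ne0$ be conserved at $T>0$. Almost surely there are random $c,C>0$ such that, whenever $s<t\le T$ and $\delta=A_t-A_s$ is small enough,
\[
\|\Gamma_t-\Gamma_s\|\le C\sqrt{\delta\log(1/\delta)},\qquad \max_{s\le r\le t}d_W(\tilde\Gamma_s,\tilde\Gamma_r)\ge c\sqrt{\delta/\log(1/\delta)} .
\]
Moreover the upper limit in Theorem \ref{thm:holder}(i) is positive. The first inequality also holds for $\Gamma=\theta$ and any $T$.
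\end{lemma}

\begin{proof}
Consider the Hilbert norm $|\mu|_*^2=\sum_v2^{-|v|/2}\mu(v)^2$. By Cauchy--Schwarz, $\|\mu\|\le C|\mu|_*$. Since $|\Gamma_t|_*\le2\Gamma_t(\rt)$, equation \eqref{eq:sdev} makes $\Gamma_t$ a continuous local martingale in this Hilbert space. Its scalar quadratic variation grows at rate
\[
\sum_v2^{-|v|/2}\Big(|v|\,\Gamma_t(v)^2+\sum_{u>v}\Gamma_t(u)^2\Big)\le5\sum_{u\ne\rt}\Gamma_t(u)^2 .
\]
Kallenberg and Sztencel \cite{KS91} show that a continuous local martingale in a Hilbert space has the same norm and quadratic variation as one in $\mathbb R^2$. With $\tau_x=T\wedge\inf\{t:A_t\ge x\}$, the exponential inequality therefore gives
\[
\P\Big(\sup_{\tau_x\le t\le\tau_{x+\delta}}|\Gamma_t-\Gamma_{\tau_x}|_*>y\Big)\le4e^{-y^2/(20\delta)} .
\]
Take $\delta=2^{-j}$, $x\in\delta\mathbb Z\cap[0,j]$ and $y=10\sqrt{\delta\log(1/\delta)}$. Borel--Cantelli proves the first inequality.

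Point masses are killed at $T$, so there is a last vertex $w$ with $\Gamma(w)=\Gamma(\rt)$. The processes $\Gamma_t(w_L)$ and $\Gamma_t(w_R)$ are bounded away from $0$ and $\infty$ on $[0,T]$. Hence $R_t=\log(\Gamma_t(w_L)/\Gamma_t(w_R))$ satisfies $|R_t-R_s|\le Cd_W(\tilde\Gamma_s,\tilde\Gamma_t)$. By \eqref{eq:sdev} and It\^o's formula,
\[
\frac{d\langle R\rangle_t}{dt}=\sum_{u\ge w_L}\frac{\Gamma_t(u)^2}{\Gamma_t(w_L)^2}+\sum_{u\ge w_R}\frac{\Gamma_t(u)^2}{\Gamma_t(w_R)^2} .
\]
This is at least $2$, and it is comparable to $dA_t/dt$ with random constants. The drift of $R$ is at most $\frac12d\langle R\rangle$ in absolute value. So in the clock $\langle R\rangle$, the process $R$ is a Brownian motion plus a Lipschitz function.

On a bounded time range, Brownian motion oscillates by at least $c\sqrt{\delta/\log(1/\delta)}$ on every interval of small length $\delta$ \cite{CR79}. This gives the second inequality. L\'evy's modulus of continuity, together with $d\langle R\rangle_t\ge2\,dt$, gives the positivity of the upper limit.
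\end{proof}

To estimate $A$ we use, for $1<h\le2$,
\begin{equation}\label{eq:split}
\sum_{v\ne\rt}\mu_t(v)^2\le n\,\mu_t(\rt)^2+\Big(\sum_{|v|>n}\mu_t(v)^h\Big)^{2/h}.
\end{equation}
The deep generations are handled by the moment method of \cite{F02,AR14}.

\begin{lemma}\label{lem:deep}
Suppose $\mu(u)\le e^{-a|u|}$ for all $|u|>n$. Let $1<h\le2$ be such that $\gamma=(h-1)(a-hT/2)>0$. Then $\mu$ is conserved at $T$ and, with an absolute constant $C$,
\[
\E\Big[\sum_{|v|>n}\sup_{t\le T}\mu_t(v)^h\Big]\le\frac{C\mu(\rt)}{(h-1)^2}\sum_{k>n}ke^{-\gamma k}.
\]
\end{lemma}

\begin{proof}
The variable $\mu_T^{(k)}(v)$ is $\mu(v)X_T(v)$ plus the martingale differences $\mu(u)X_T(u_p)(W_T(u)-1)$, summed over $u>v$ with $|u|\le k$. The von Bahr--Esseen inequality \cite{BE65} states that $\E|\sum d_i|^h\le2\sum\E|d_i|^h$ for martingale differences. It gives
\[
\sup_k\E[\mu_T^{(k)}(v)^h]\le C\sum_{u\ge v}\mu(u)^he^{|u|h(h-1)T/2}.
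\]
Over a whole generation $k>n$, the summands add up to at most $\mu(\rt)e^{-\gamma k}$. Taking $v=\rt$ proves conservation. Summing over $|v|>n$ and using Doob's $L^h$ inequality proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
(i) Let $\Gamma^0$ be the restriction of $\Gamma$ to $\{N_a\le1\}$, and let $\Gamma^j$, $j\ge1$, be its restriction to $\{2^{j-1}<N_a\le2^j\}$. Then $\Gamma^j(\rt)\le C2^{-j\beta}$. Lemma \ref{lem:deep} applies to $\Gamma^j$ with $n=2^j$ and a fixed $h$. So each $\Gamma^j$ is conserved at $T$, hence so is $\Gamma$, and $\Gamma_t=\sum_j\Gamma^j_t$ almost surely for each $t\le T$.

Let $A^j$ be the overlap of $\Gamma^j$, which is the quadratic variation of $\Gamma^j_t(\rt)$. Stopping this martingale at height $x$ shows that
\[
\P\Big(\sup_{t\le T}\Gamma_t^j(\rt)>x\Big)\le\frac{\Gamma^j(\rt)}x,\qquad\P(A_T^j>x^2)\le\frac{2\Gamma^j(\rt)}x .
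\]
Take $x=2^{-j\beta'}$ with $0<\beta'<\beta$ and $\beta'\ne1/2$. By Borel--Cantelli, \eqref{eq:split} and Lemma \ref{lem:deep}, almost surely
\[
A^j_t-A^j_s\le C2^{-2j\beta'}\min\big(2^j(t-s),1\big)\qquad\text{for all $j$ and $s<t\le T$.}
\]
Minkowski's inequality in $L^2([s,t]\times\mt)$ now gives
\[
\sqrt{A_t-A_s}\le C\sum_j2^{-j\beta'}\min\big(2^{j/2}\sqrt{t-s},1\big)\le C(t-s)^{\min(\beta',1/2)} .
\]
Since $\Gamma_t(\rt)$ is bounded below, $d_W(\tilde\Gamma_s,\tilde\Gamma_t)\le C\|\Gamma_t-\Gamma_s\|$. All the claims follow from Lemma \ref{lem:clock}.

(ii) Fix an integer $r$ with $t_c/r<\min(T,\log2)$. Put $\Gamma=\sum_{j\ge j_0}c_j\pi_{2^j,r2^j}$ with $c_j=j^{-2}2^{-j\beta}$ and $j_0$ large. By \eqref{eq:orlicz} its density is in $L\log^\beta L$.

Let $k=2^j$ and $n=rk$, and let $\sigma$ be the first time at which $2^{-k}X_t(v^n)=1$ for some $|v|=k$. Lemma \ref{lem:spike} with $\cL=\{n\}$ gives $\P(\sigma\le t_c/r)\ge c$. The process $\log X_t(v^n)$ is a Brownian motion with drift $-1/2$ run at speed $n$. So with conditional probability at least $c$, the quantity $2^{-k}X_t(v^n)$ stays above $1/2$ on $[\sigma,\sigma+1/n]$.

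Below $v^n$ the measure $\pi_{k,n}$ is uniform. Hence $\Gamma_t(v^n)$ is at least $c_j2^{-k}X_t(v^n)$ times a copy of $\theta_t(\rt)$ that is independent of $\cG_n$. This copy has a positive minimum on $[0,T]$. Counting the $n$ vertices on the path to $v^n$, we obtain
\[
\P\big(\sigma\le t_c/r,\ A_{\sigma+1/n}-A_\sigma\ge c\,c_j^2\big)\ge c
\]
for all large $j$. With positive probability this event occurs for infinitely many $j$. In that case $A$ is not $\eta$-H\"older on $[0,T]$ for any $\eta\in(2\beta,1)$.

By \eqref{eq:factor}, the event that $A$ is $\eta$-H\"older is a tail event: finitely many generations contribute a Lipschitz term, and they multiply the remaining terms by factors bounded above and below. So the failure is almost sure. On the other hand, if $\tilde\Gamma_t$ is $\alpha$-H\"older, then by Lemma \ref{lem:clock} $A$ is H\"older of every order less than $2\alpha$. Thus $\alpha\le\beta$.
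\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The process vanishes on $[t_c,\infty)$, and by Lemma \ref{lem:deep} the rate $dA_s/ds$ is bounded on compact subsets of $[0,t_c)$. By Lemma \ref{lem:clock} it suffices to show, for each small $\eps>0$, that almost surely
\begin{equation}\label{eq:rate}
\sum_{v\ne\rt}\theta_s(v)^2\le C(t_c-s)^{-5\eps}\qquad\text{for $s<t_c$ near $t_c$.}
\end{equation}

Let $\delta=2^{-j}$, $t=t_c-\delta$ and $x=\log(1/\delta)$. The event $E=\{\sup_n\theta_t^{(n)}(\rt)\le e^x\}$ has probability at least $1-\delta$. On it, $2^{-|v|}X_t(v)\le e^x$ for every $v$. Size-biasing and Fatou's lemma give
\[
\E[\theta_t(\rt)\mathbf 1_E]\le\P\big(\sup_kS_k\le x\big),
\]
where $S$ is a random walk with $N(-\delta/2,t)$ steps. Let $\tau$ be its first passage time above $x$, and let $\E'$ refer to the walk with the opposite drift. Changing the drift shows that the last probability equals $\E'[1-e^{-\delta S_\tau/t}]$. This is at most $C\delta(1+x)$, since Gaussian steps have bounded mean overshoot. Thus
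\[
\P(\theta_t(\rt)>\delta^{1-\eps})\le\delta+C\delta^\eps(1+x).
\]
By the supermartingale maximal inequality and Borel--Cantelli, $\sup_{s\ge t}\theta_s(\rt)\le\delta^{1-2\eps}$ for all large $j$.

Next apply Lemma \ref{lem:deep} with $T=t_c-\delta/2$, $a=\log2$, $h=1+\delta/8$ and $n=\lceil\delta^{-2-\eps}\rceil$. Here $\gamma\ge\delta^2/64$, so the bound is summable in $j$. Hence the last term of \eqref{eq:split} is at most $1$ on $[0,T]$ for all large $j$. For $s\in[t_c-\delta,t_c-\delta/2]$, the left side of \eqref{eq:rate} is then at most $n\delta^{2-4\eps}+1\le C\delta^{-5\eps}$.
\end{proof}

\section{An Application to Tree Polymers}\label{sec:polymers}

As explained in \cite{AR14}, $\tilde\Gamma_t$ is the infinite volume polymer measure in a Gaussian environment at inverse temperature $\sqrt t$. If $m(T)>0$, then $\Gamma_t(\rt)\ge\rho^T_t(\rt)>0$ on $[0,T]$. Theorems \ref{thm:main} and \ref{thm:markov} therefore give a strong Markov coupling of the polymer measures over the whole range $\{t:m(t)>0\}$, for any base measure.

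For the uniform base measure this range is $[0,t_c)$. A polymer measure also exists at the critical temperature \cite{JW11}, and a theorem of Madaule \cite{M16} implies that $\tilde\theta_t$ converges to it in law as $t\uparrow t_c$. In view of Theorem \ref{thm:critical} one might expect the coupling to extend continuously to $t_c$. It does not.

\begin{proposition}
Almost surely $\tilde\theta_t$ has no limit as $t\uparrow t_c$.
\end{proposition}

\begin{proof}
The processes $U_t=\theta_t(\rt_L)$ and $U'_t=\theta_t(\rt_R)$ are i.i.d.\ positive continuous martingales on $[0,t_c)$. They tend to zero at $t_c$ by Theorem \ref{thm:main}. We must show that $U_t/U_t'$ has no limit in $[0,\infty]$. The events that it tends to $0$ and to $\infty$ are disjoint tail events of equal probability, so both are null.

The process $\log U'_t$ is a time-changed Brownian motion with drift $-1/2$, and its clock tends to infinity because $U_t'\to0$. So for any $K$ there are times $s_j<t_j<t_c$, with $s_j\to t_c$, that depend only on $U'$ and satisfy $U'_{t_j}\ge KU'_{s_j}$. If the ratio has a limit in $(0,\infty)$, then $U_{t_j}\ge\frac K2U_{s_j}$ for all large $j$. Given $U'$, each of these inequalities has probability at most $2/K$, since $U$ is a martingale. As $K$ is arbitrary, the proof is complete.
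\end{proof}

\end{document}
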